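# A short proof of the minimax rate for logistic regression with Gaussian design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Mazumdar proved that, in logistic regression with Gaussian design and $n\gtrsim Rd$, the parameter norm $R$ can be estimated efficiently at the optimal rate $\sqrt{R^3/n}$. The parameter itself can then be estimated at the optimal rate $\sqrt{Rd/n}+\sqrt{R^3/n}$. We give a short, self-contained proof. We run the normalized perceptron on batches of sizes $1,2,4,\dots$ and read the norm from the inner product of the last two iterates. The analysis rests on one concentration lemma and uses no theory of the maximum likelihood estimator (MLE). The same tools give short proofs of Chen and Mazumdar's guarantees for their original estimator and for the MLE, the latter without its logarithmic factors.

## 1. Introduction

Let $s(a)=1/(1+e^{-a})$. We observe $n$ independent copies $(x_i,y_i)$ of
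$$x\sim N(0,I_d),\qquad y\mid x\sim \mathrm{Bernoulli}\big(s(\langle\theta^*,x\rangle)\big),\qquad \theta^*=Rv,\quad \|v\|=1,\quad R\ge1 .$$
The letters $c,C$ denote positive universal constants that may change from line to line. For $g\sim N(0,1)$, put $q(r)=\mathbb E[g\,s(rg)]$. This function increases from $q(0)=0$ to $q(\infty)=1/\sqrt{2\pi}$.

### Previous results

Hsu and Mazumdar [4] proved the lower bound $c\sqrt{d/(nR)}$ for estimating the direction $v$. Matsumoto and Mazumdar [6] attained it, up to logarithms, with a perceptron-type iteration.

Chardon, Lerasle and Mourtada [1] proved that if $t\ge1$ and $n\ge CR(d+t)$, then with probability at least $1-e^{-t}$ the MLE exists, and its direction and norm satisfy
$$\|\hat v_{\rm MLE}-v\|\le C\sqrt{\frac{d+t}{nR}},\qquad |\hat R_{\rm MLE}-R|\le C\sqrt{\frac{R^3(d+t)}{n}}. \tag{1}$$

The main theorem of Chen and Mazumdar [3, Theorems 2.3 and 3.3] removes the dimension from the norm error. Under the same condition, with probability at least $1-Ce^{-ct}$, an efficient estimator achieves
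$$|\hat R-R|\le C\sqrt{\frac{R^3t}{n}},\qquad \|\hat\theta-\theta^*\|\le C\bigg(\sqrt{\frac{R(d+t)}{n}}+\sqrt{\frac{R^3t}{n}}\bigg). \tag{2}$$
They also proved matching lower bounds.

To my knowledge, theirs is the only previous proof of (2). It takes (1) as input, analyzes a misspecified one-dimensional MLE, and corrects its bias with a U-statistic. That statistic is split into three terms, which are bounded using Gaussian moment estimates, Bernstein's inequality and the Hanson–Wright inequality.

### Results

Let $K=\lfloor\log_2(n+1)\rfloor$ and $B_k=\{2^{k-1},\dots,2^k-1\}$. Start from any fixed unit vector $u_1$. For $k=1,\dots,K$, compute
$$\mu_k=\frac{u_k}{\sqrt{2\pi}}+\frac1{|B_k|}\sum_{i\in B_k}\big(y_i-\mathbf 1\{\langle u_k,x_i\rangle>0\}\big)x_i,\qquad u_{k+1}=\frac{\mu_k}{\|\mu_k\|}.$$
Output
$$\hat R=q^{-1}\Big(\sqrt{\langle\mu_{K-1},\mu_K\rangle}\Big),\qquad \hat\theta=\hat R\,u_{K+1}. \tag{3}$$
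If $\mu_k=0$, set $u_{k+1}=u_1$. If $\hat R$ is undefined, set $\hat R=1$.

The estimator has no tuning parameters. It takes one pass over the data, $O(nd)$ arithmetic operations, and one inversion of the scalar function $q$.

**Theorem 1.** *If $t\ge1$ and $n\ge CR(d+t)$, then the estimator (3) satisfies (2) with probability at least $1-10e^{-t}$.*

The rates and the sample-size condition are those of [3]. What is new is the estimator (3) and the proof, which is contained entirely in Sections 2 and 3. It does not use (1), a likelihood equation, a bias correction, or concentration of quadratic forms.

The remaining sections are supplements, and Theorem 1 does not depend on them.

- Section 4 gives the matching lower bounds, by standard arguments.
- Section 5 proves (2) for the original estimator of [3], so their main theorem is also recovered exactly as stated.
- Section 6 proves the MLE bound of [3] from scratch and removes its logarithms. This also reproves (1).

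We do not address the asymptotic bias formula of [3] or their conjectured lower bound on the bias of the MLE.

**Credit for ideas.** The update is the one in [6], where all steps reuse the same sample. Shrinking the error geometrically over fresh batches is familiar from halfspace learning, for example [8]. Recovering $R$ through $q^{-1}$ comes from [2, 3], and the use of residuals in estimating $q(R)^2$ comes from [3]. Estimating a squared norm by inner products of independent estimates is classical; see [5] for its use in classification.

## 2. One lemma

Throughout, put
$$\tau=\sqrt{Rt/n},\qquad \rho=\sqrt{R(d+t)/n}.$$
The hypothesis $n\ge CR(d+t)$ says that $\rho$, and hence $\tau$, is below a small constant of our choice. In this notation, (2) reads $|\hat R-R|\le CR\tau$ and $\|\hat\theta-\theta^*\|\le C(\rho+R\tau)$.

### Elementary facts

Write $s(\infty\cdot a)=\mathbf 1\{a>0\}$. By rotation invariance, for every unit vector $u$ and $0<r\le\infty$,
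$$\mathbb E[s(r\langle u,x\rangle)x]=q(r)u,\qquad\text{and so}\qquad \mu:=\mathbb E[yx]=q(R)v. \tag{4}$$

Let $\varphi$ be the standard normal density. For $r\ge1/2$,
$$q'(r)=\mathbb E[g^2s'(rg)]=r^{-3}\int a^2s'(a)\varphi(a/r)\,da\asymp r^{-3},$$
because $\varphi(2a)\le\varphi(a/r)\le\varphi(0)$. Hence, for $F=q$ and for $F=q^2$,
$$|S-F(R)|\le cR^{-2}\ \Longrightarrow\ S=F(r)\ \text{ for some } r\in\big[\tfrac34R,\tfrac54R\big]\text{ with } |r-R|\le CR^3|S-F(R)|. \tag{5}$$

The triangle inequality gives, for any vector $a\neq0$ and any $\lambda>0$,
$$\big\|a/\|a\|-v\big\|\le 2\|a-\lambda v\|/\lambda. \tag{6}$$

The unit sphere has a $\delta$-net with at most $(1+2/\delta)^d$ points [7, Section 4.2]. Fix a $\frac12$-net $\mathcal N$ with $|\mathcal N|\le5^d\le e^{2d}$. Then $\|a\|\le2\max_{w\in\mathcal N}\langle w,a\rangle$ for every $a$.

We use Bernstein's inequality in the following form. Call a random variable $X$ *$\varepsilon$-thin* if $\mathbb E[|X|e^{c|X|}]\le C\varepsilon$. Then $\mathbb E|X|+\mathbb EX^2\le C\varepsilon$, and the mean $\bar X$ of $m$ independent copies satisfies
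$$\mathbb P\Big(|\bar X-\mathbb EX|>C\sqrt{\varepsilon t/m}\Big)\le2e^{-t}\qquad(0<t\le m\varepsilon). \tag{7}$$
Indeed, $e^a\le1+a+a^2e^{|a|}$ gives $\mathbb Ee^{\lambda X}\le\exp(\lambda\mathbb EX+C\varepsilon\lambda^2)$ for $|\lambda|\le c/2$. Apply Chernoff's bound with $\lambda=\pm\frac c2\sqrt{t/(m\varepsilon)}$.

### The lemma

For a batch $B$ of $m$ observations, a unit vector $u$ and $0<r\le\infty$, define
$$T_B(u,r)=q(r)u+\frac1m\sum_{i\in B}\big(y_i-s(r\langle u,x_i\rangle)\big)x_i .$$
By (4), this is an unbiased estimate of $\mu$ for *every* $u$ and $r$. Our iteration is $\mu_k=T_{B_k}(u_k,\infty)$. Finite values of $r$ are needed only in the supplements.

**Lemma 2.** *Fix a unit vector $u$, $r\in[R/2,\infty]$, $\varepsilon\ge\max\{1/R,\|u-v\|\}$ and $0<t\le m\varepsilon$. Let $\xi=T_B(u,r)-\mu$. Each of the following holds with probability at least $1-2e^{-t}$:*

*(a) $|\langle w,\xi\rangle|\le C\|w\|\sqrt{\varepsilon t/m}$, for any fixed vector $w$;*

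*(b) $|\langle v,\xi\rangle|\le C\varepsilon\sqrt{\varepsilon t/m}$;*

*(c) $\|\xi\|\le C\sqrt{\varepsilon(d+t)/m}$, provided $2d+t\le m\varepsilon$.*

*Moreover, $\mathbb E\,\xi\xi^\top\preceq(C\varepsilon/m)I_d$.*

The reason is that prediction mistakes occur in a slab $|\langle v,x\rangle|\lesssim\varepsilon$. The slab has probability about $\varepsilon$, which gives (a). Its width gives the extra factor $\varepsilon$ in (b).

*Proof.* Write $x=Zv+x^\perp$, where $Z=\langle v,x\rangle$ is independent of $x^\perp$. Let $L,L'$ have distribution function $s$, independently of each other and of $x$. We may realize the label and a randomized prediction as
$$y=\mathbf 1\{Z+L/R>0\},\qquad y'=\mathbf 1\{\langle u,x\rangle+L'/r>0\}.$$
Let $w$ be a unit vector. We claim that both
$$X=(y-y')\langle w,x\rangle\qquad\text{and}\qquad X=(y-y')Z/\varepsilon$$
are $\varepsilon$-thin.

For $\varepsilon\ge1$ this is clear, since $|X|$ is at most the absolute value of a standard normal variable. Let $\varepsilon<1$, so that $\langle u,v\rangle\ge1/2$. If $y\ne y'$, then $Z$ lies between the two thresholds
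$$-\frac LR\qquad\text{and}\qquad-\frac{\langle u-v,x^\perp\rangle+L'/r}{\langle u,v\rangle}.$$
Therefore, for both choices of $X$,
$$|X|\le2M\,\mathbf 1\{|Z|\le\varepsilon M\},\qquad M:=|L|+4|L'|+\frac2\varepsilon|\langle u-v,x^\perp\rangle|+|\langle w,x^\perp\rangle| .$$
The variable $M$ is independent of $Z$ and has an exponential tail with universal constants. Since $\mathbb P(|Z|\le\varepsilon M\mid M)\le\varepsilon M$, for small $c$ we get
$$\mathbb E\big[|X|e^{c|X|}\big]\le2\varepsilon\,\mathbb E\big[M^2e^{2cM}\big]\le C\varepsilon .$$
This proves the claim.

By Jensen's inequality, the claim remains true when $y'$ is replaced by $\mathbb E[y'\mid x,y]=s(r\langle u,x\rangle)$. Now (7) gives (a) and (b), and $\mathbb EX^2\le C\varepsilon$ gives the covariance bound. For (c), apply (a) to every $w\in\mathcal N$, with $2d+t$ in place of $t$. ∎

## 3. Proof of Theorem 1

Put $\xi_k=\mu_k-\mu$ and
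$$m_k=2^{k-1},\qquad \varepsilon_k=4^{K-k}/R,\qquad t_k=t+K-k .$$
Each use of Lemma 2 at step $k$ is conditional on the earlier batches. It is made on the event $\|u_k-v\|\le\varepsilon_k$, which those batches determine.

**The direction.** Since $2^{K-1}\ge n/4$, we have $m_k\varepsilon_k\ge2^{K-k}n/(4R)$. Also $d+t_k\le2^{K-k}(d+t)$. Hence
$$\frac{d+t_k}{m_k\varepsilon_k}\le4\rho^2\qquad(1\le k\le K).$$
At the start, $\|u_1-v\|\le2\le n/(4R)\le\varepsilon_1$.

Suppose $\|u_k-v\|\le\varepsilon_k$. By Lemma 2(c) and (6), except with probability $2e^{-t_k}$,
$$\|\xi_k\|\le C\rho\,\varepsilon_k,\qquad \|u_{k+1}-v\|\le\frac{2\|\xi_k\|}{q(1)}\le C\rho\,\varepsilon_k\le\varepsilon_{k+1}. \tag{8}$$
By induction, (8) holds for all $k\le K$, except with probability $\sum_k2e^{-t_k}\le4e^{-t}$. In particular,
$$\|\xi_{K-1}\|\le C\rho/R,\qquad \|u_{K+1}-v\|\le C\rho/R .$$

**The norm.** Since $\mu=q(R)v$,
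$$\langle\mu_{K-1},\mu_K\rangle-q(R)^2=q(R)\langle v,\xi_{K-1}\rangle+q(R)\langle v,\xi_K\rangle+\langle\xi_{K-1},\xi_K\rangle .$$
For $k\in\{K-1,K\}$ we have $\varepsilon_k\le4/R$ and $m_k\ge n/8$, so $\sqrt{\varepsilon_kt/m_k}\le C\tau/R$.

Lemma 2(b) bounds the absolute value of each of the first two terms by $C\tau/R^2$. Lemma 2(a), applied at step $K$ with $w=\xi_{K-1}$, bounds that of the third by $C(\rho/R)(\tau/R)$. These three applications add at most $6e^{-t}$ to the failure probability. Thus
$$\big|\langle\mu_{K-1},\mu_K\rangle-q(R)^2\big|\le C\tau/R^2,$$
and (5) gives $|\hat R-R|\le CR\tau$. Finally,
$$\|\hat\theta-\theta^*\|\le|\hat R-R|+R\|u_{K+1}-v\|\le C(R\tau+\rho).\qquad∎$$

## 4. Supplement: optimality

**Corollary 3** ([3]). *Let $R_0\ge1$ and $n\ge CR_0d$. Over $R_0\le\|\theta^*\|\le2R_0$, the minimax expected error has order $\sqrt{R_0^3/n}$ for $R$, and order $\sqrt{R_0d/n}+\sqrt{R_0^3/n}$ for $\theta^*$.*

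*The lower bound for $R$ needs only $n\ge R_0$ and holds even if $v$ is known. The lower bound for $\theta^*$ needs only $n\ge R_0+d/R_0$.*

*Proof.* For the upper bounds, project $\hat R$ onto $[R_0,2R_0]$ and integrate the tail bounds of Section 3 over $1\le t\le cn/R_0$. The error is always at most $4R_0$, so the rest of the tail contributes at most $CR_0e^{-cn/R_0}\le C\sqrt{R_0^3/n}$.

For the lower bounds, take parameters $\theta=ru$ and $\theta'=r'u'$. By (4), the symmetrized Kullback–Leibler divergence of one observation is
$$J=\mathbb E\big[(s(\langle\theta,x\rangle)-s(\langle\theta',x\rangle))\langle\theta-\theta',x\rangle\big]=\langle\theta-\theta',\,q(r)u-q(r')u'\rangle .$$
If $nJ\le1/2$, Pinsker's inequality shows that the laws of the two samples are within total variation distance $1/2$.

First take $R_0v$ and $(R_0+h)v$, with $h=c\sqrt{R_0^3/n}\le R_0$. Then $J\le Ch^2/R_0^3\le1/(2n)$. So the risks of any estimator at these two points sum to at least $h/2$ (Le Cam's argument). This gives the term $\sqrt{R_0^3/n}$, and it settles the case $d=1$.

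For $d\ge2$, take $\theta_\sigma=(R_0,h\sigma)$ with $\sigma$ uniform on $\{\pm1\}^{d-1}$ and $h=c\sqrt{R_0/n}$. These vectors have a common norm in $[R_0,2R_0]$, so neighbouring vertices have $J\le4h^2/R_0\le1/(2n)$. Any estimator therefore gets each sign wrong with probability at least $1/4$ (Assouad's argument). With $W$ wrong signs, its error is at least $h\sqrt W\ge hW/\sqrt{d-1}$. Its average risk is thus at least $h\sqrt{d-1}/4$. ∎

## 5. Supplement: the original estimator

Algorithm 1 of [3] splits the sample into blocks $I_1,I_2,I_3$, each of size at least $cn$, and proceeds as follows.

1. Compute the MLE on $I_1$. Call its direction $u$ and its norm $\breve R$.
2. Let $\hat r$ minimize the logistic loss of $ru$ on $I_2$ over $r\in[0,4\breve R]$.
3. Put $P=I_d-uu^\top$ and $W_i=(y_i-s(\hat r\langle u,x_i\rangle))Px_i$. Let $U$ be the average of $\langle W_i,W_j\rangle$ over distinct $i,j\in I_3$.
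4. Project $\sqrt{(q(\hat r)^2+U)_+}$ onto $[q(\hat r/2),q(2\hat r)]$, and apply $q^{-1}$ to obtain $\hat R_{\rm DB}$.

**Theorem 4** ([3, Theorems 2.3 and 3.3]). *If $t\ge1$ and $n\ge CR(d+t)$, then $\hat R_{\rm DB}$ and $\hat R_{\rm DB}\hat v_{\rm MLE}$ satisfy (2) with probability at least $1-Ce^{-t/2}$.*

*Proof.* This estimator starts from the MLE, so we use (1), which is proved in Section 6. Condition on $I_1$, and assume that $\|u-v\|\le C\rho/R\le1/R$ and $\breve R\ge R/2$. We apply Lemma 2 with $\varepsilon=1/R$. Put $\eta=\tau/R^2$. We estimate each term of
$$q(R)^2=\langle u,\mu\rangle^2+\|P\mu\|^2$$
to within $C\eta$.

*First term.* The average loss in step 2 is convex, with derivative $q(r)-\langle u,T_{I_2}(u,r)\rangle$. Fix $r\ge R/2$. By Lemma 2(b), and Lemma 2(a) with $w=u-v$, this derivative is within $C_1\eta$ of $q(r)-\langle u,\mu\rangle$, except with probability $4e^{-t}$.

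We have $|\langle u,\mu\rangle-q(R)|\le\|u-v\|^2\le C\rho^2/R^2$. So (5) provides $r_\pm\in[\frac34R,\frac54R]$ with $q(r_\pm)=\langle u,\mu\rangle\pm2C_1\eta$. Except with probability $8e^{-t}$, the derivative is negative at $r_-$ and positive at $r_+$. Then $\hat r\in[r_-,r_+]$, and so $|q(\hat r)^2-\langle u,\mu\rangle^2|\le C\eta$.

*Second term.* Condition also on $I_2$. For $H\subset I_3$ of size $\lfloor|I_3|/2\rfloor$, let $H'=I_3\setminus H$. Write $\xi_H=T_H(u,\hat r)-\mu$, and define $\xi_{H'}$ likewise. The mean of the $W_i$ over $H$ is $P(\mu+\xi_H)$. By symmetry, as in the usual decoupling argument, $U-\|P\mu\|^2$ is the average over all such $H$ of
$$D_H=\langle P\mu,\xi_H+\xi_{H'}\rangle+\langle P\xi_H,\xi_{H'}\rangle .$$
Here $\|P\mu\|\le1/R$, and $\xi_H,\xi_{H'}$ are independent. Parts (a) and (c) of Lemma 2, and its covariance bound, give
$$\mathbb P(|D_H|>C_2\eta)\le8e^{-t},\qquad \mathbb ED_H^2\le\frac C{nR^3}+\frac{Cd}{(nR)^2}\le C\eta^2 .$$
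By Cauchy–Schwarz, $\mathbb E(|D_H|-C_2\eta)_+\le C\eta e^{-t/2}$. By convexity, the same bound holds for the average of the $D_H$. Markov's inequality then gives $|U-\|P\mu\|^2|\le(C_2+1)\eta$, except with probability $Ce^{-t/2}$.

By (5), $q(\hat r)^2+U=q(r)^2$ for some $r\in[\frac34R,\frac54R]\subset[\hat r/2,2\hat r]$ with $|r-R|\le CR\tau$. The projection in step 4 is therefore inactive, and $\hat R_{\rm DB}=r$. The bound for $\hat R_{\rm DB}\hat v_{\rm MLE}$ follows from (1). ∎

## 6. Supplement: the MLE, without logarithms

**Theorem 5.** *If $t\ge1$ and $n\ge CR(d+t)$, then with probability at least $1-Ce^{-t}$ the MLE exists and*
$$\|\hat v_{\rm MLE}-v\|\le C\sqrt{\frac{d+t}{nR}},\qquad |\hat R_{\rm MLE}-R|\le C\bigg(\sqrt{\frac{R^3t}n}+\frac{R^2(d+t)}n\bigg).$$

This implies (1), after adding a constant to $t$. With $t=\min\{d,\log n\}$, it implies Theorems 2.2 and 3.2 of [3], whose norm bound is
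$$C\Big(\sqrt{R^3\log(nR)/n}+R^2d\log(nR)/n\Big).$$

We localize by convexity, as in [1], and then use the radial likelihood equation, as in [3]. The new step is to dominate the Taylor remainder by a convex function. That function only has to be bounded on a net of constant mesh.

*Proof.* Put $V=\langle\theta^*,x\rangle$ and $z=Vv+x^\perp$. To $h=\alpha v+b$ with $b\perp v$, associate the parameter $\theta=(1+\alpha)\theta^*+b$. Then $\langle\theta,x\rangle=V+\langle h,z\rangle$.

Write $\mathcal A[X]=\frac Rn\sum_{i=1}^nX_i$. The logistic loss is convex in $h$, and its gradient is a fixed positive multiple of
$$\Psi(h)=\mathcal A\big[(s(V+\langle h,z\rangle)-y)\,z\big].$$
Define
$$\Phi(V,a)=e^{-|V|/4}a^2+(4|a|-|V|)_+^2 .$$
This function is convex in $a$, and $\Phi(V,\lambda a)\le\lambda^2\Phi(V,a)$ for $0\le\lambda\le1$. Moreover,
$$|V|\cdot|s(V+a)-s(V)-s'(V)a|\le C\,\Phi(V,a). \tag{9}$$
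For $|a|\le|V|/2$, this follows from Taylor's theorem and $|s''(\cdot)|\le s'(\cdot)\le e^{-|\cdot|}$. For $|a|>|V|/2$, the left side is at most $|V||a|/4\le a^2/2$, while $4|a|-|V|\ge2|a|$.

**Step 1: four estimates.** With probability at least $1-Ce^{-t}$, the following all hold.

(i) $\|\Psi(0)\|\le C\rho$ and $|\langle v,\Psi(0)\rangle|\le C\tau$.

(ii) $\|\mathcal A[s'(V)Vz]-\kappa v\|\le C\rho$, where $\kappa=R^3q'(R)\asymp1$.

(iii) $\mathcal A[\Phi(V,\langle h,z\rangle)]\le C\|h\|^2$ for all $\|h\|\le1/16$.

(iv) $f(w):=\mathcal A[\mathbf 1\{|V|\le1\}\min(\langle w,z\rangle^2,1)]\ge c$ for all unit vectors $w$.

Estimate (i) is Lemma 2 for the whole sample with $(u,r,\varepsilon)=(v,R,1/R)$. Indeed, $-\Psi(0)=R^2\langle v,\xi\rangle v+R\xi^\perp$, where $\xi^\perp$ is the component of $\xi$ orthogonal to $v$.

For the others, fix a unit vector $w$ and put $G=\langle w,x^\perp\rangle$, so that $|\langle w,z\rangle|\le|V|+|G|$. The variable $V$ is independent of $G$ and has density at most $1/R$. Integrating over $V$ first shows that $X$ is $(1/R)$-thin whenever
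$$|X|\le C(1+G^2)\big(e^{-c|V|}+\mathbf 1\{|V|\le|G|\}\big). \tag{10}$$
For such a variable, $|R\,\mathbb EX|\le C$. By (7) and a union bound, any fixed family of $C^d$ such variables satisfies $|\mathcal A[X]-R\,\mathbb EX|\le C\rho$ simultaneously, except with probability $2e^{-t}$.

For (ii), apply this to $X=s'(V)V\langle w,z\rangle$ with $w\in\mathcal N$. Here $R\,\mathbb EX=\kappa\langle w,v\rangle$.

For (iii), apply it to $X=\Phi(V,\langle w,z\rangle/8)$ with $w\in\mathcal N$. This satisfies (10), because $\frac12|\langle w,z\rangle|-|V|\le\frac12(|G|-|V|)$. So $\mathcal A[\Phi(V,\langle h,z\rangle)]\le C$ for $h\in\frac18\mathcal N$. By convexity, the bound extends to the convex hull of $\frac18\mathcal N$, which contains the ball of radius $1/16$. The scaling property of $\Phi$ gives (iii).

For (iv), the summand of $f(w)$ satisfies (10). Write $\langle w,z\rangle=\beta V+\gamma g$, with $\beta^2+\gamma^2=1$ and $g\sim N(0,1)$ independent of $V$. By symmetry, assume $\beta,\gamma\ge0$. On the event $\{\frac12\le V\le1,\ g\ge\frac12\}$, which has probability at least $c/R$, we have $\langle w,z\rangle\ge\frac12$. Hence $\mathbb Ef(w)\ge c_1$ for a universal $c_1>0$.

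It follows that $f\ge c_1/2$ on a $\delta$-net, for any fixed constant $\delta$, once $\rho$ is small enough. By the triangle inequality in $\ell_2$ and (iii),
$$\big|\sqrt{f(w)}-\sqrt{f(w')}\big|^2\le\mathcal A\big[\mathbf 1\{|V|\le1\}\langle w-w',z\rangle^2\big]\le C\|w-w'\|^2 .$$
Choosing $\delta$ small proves (iv).

**Step 2: localization.** For $0<\lambda\le1$ and all real $a$,
$$\big(s(V+\lambda a)-s(V)\big)a\ge s'(2)\,\lambda\,\mathbf 1\{|V|\le1\}\min(a^2,1).$$
By (i) and (iv), $\langle\Psi(\lambda w),w\rangle\ge c\lambda-C\rho$ for every unit vector $w$. This is positive at $\lambda=C'\rho\le1/16$, for a large enough constant $C'$.

The convex loss therefore increases along every ray beyond that radius. So the MLE exists and corresponds to some $h=\alpha v+b$ with $\|h\|\le C'\rho$. By (6), $\|\hat v_{\rm MLE}-v\|\le C\rho/R$.

**Step 3: the norm.** At this $h$, the bounds (9) and (i)–(iii) give
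$$0=\langle v,\Psi(h)\rangle=\langle v,\Psi(0)\rangle+\big\langle\mathcal A[s'(V)Vz],h\big\rangle+O(\|h\|^2)=\kappa\alpha+O(\tau+\rho^2).$$
Thus $|\alpha|\le C(\tau+\rho^2)$. Since $\hat R_{\rm MLE}^2=(1+\alpha)^2R^2+\|b\|^2$,
$$|\hat R_{\rm MLE}-R|\le R|\alpha|+\|b\|^2\le CR(\tau+\rho^2).\qquad∎$$
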